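# Exact Collisionless Sound in Two-Dimensional Bosonic Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Landau-Vlasov equation of a uniform two-dimensional Bose gas, keeping the full Bose-Einstein distribution and making no assumption on the damping. For every temperature and every repulsive coupling there is exactly one complex sound velocity $c=c_R-ic_I$ with $c_R>0$ and $0<mc_Rc_I<\pi k_BT$. We express it by a quadrature and as the limit of a globally convergent iteration. For couplings $\tilde g\le 1/4$ and all temperatures up to the degeneracy temperature, we prove that this root is the least damped one and that it obeys a one-parameter scaling law, with an explicit error bound. As $\tilde g\to0$, its quality factor at the Berezinskii-Kosterlitz-Thouless temperature tends to a pure number, about $2.7$. In the same range the sound mode never controls the late dynamics: a density wave ends in a non-oscillating tail of reversed sign, which we calculate.

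***Introduction.*** Sound in a uniform two-dimensional (2D) gas of $^{87}$Rb atoms has been observed on both sides of the Berezinskii-Kosterlitz-Thouless temperature $T_c$, at dimensionless coupling $\tilde g\simeq0.16$ [1]. Cappellaro, Toigo and Salasnich [2] and Ota *et al.* [3] interpreted it as a collisionless mode of the Landau-Vlasov equation.

The analytical results available for this mode are approximate. The coupled equations for $c_R$ and $c_I$ of Ref. [2] assume $c_I\ll c_R$ and replace the Bose distribution by its Rayleigh-Jeans (RJ) limit. The pole equation in the supplement of Ref. [3] also uses the RJ limit. The full distribution has been treated numerically, in Ref. [3] and later by Salasnich and Sattin [4]. Other work has turned to different models, based on vortex dynamics [5] or classical fields [6]. Complex roots have also been studied for the 3D Bose gas [7] and for non-Maxwellian plasmas [8]. To our knowledge, the 2D sound root has not been shown to exist and be unique, no exact formula for it is known, and the RJ error has not been bounded.

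In this paper we remove both approximations. The main results are the exact velocity, Eqs. (7) and (8); its scaling form and error bound, Eqs. (12) and (17); the bounds (22) on the damping; and the long-time law (25).

The tools are classical. We count roots by the argument principle, as Penrose did for plasma instabilities [9], and extract them by contour integration, following Refs. [10,11]. The use of a self-map of a half-plane is borrowed from free probability [12]. The new ingredient is the contour. On the hyperbola $mc_Rc_I=\pi k_BT$ the continued Bose function becomes minus a Fermi function, and this fixes the sign of the imaginary part of the response. No numerical simulation is used.

***Kinetic description of the 2D gas.*** As in Refs. [2–4], the distribution $f(\mathbf r,\mathbf p,t)$ of atoms of mass $m$ obeys

$$
\Big[\partial_t+\frac{\mathbf p}{m}\cdot\nabla_{\mathbf r}-g_{2D}\nabla_{\mathbf r}n\cdot\nabla_{\mathbf p}\Big]f=0,\qquad n=\int\frac{d^2\mathbf p}{(2\pi\hbar)^2}f, \tag{1}
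$$

with $\tilde g=mg_{2D}/\hbar^2>0$. The equilibrium is $f_0=b(\eta+p^2/2mk_BT)$, where

$$
b(\xi)=\frac1{e^\xi-1},\qquad \eta=-\frac{\tilde\mu}{k_BT}=-\ln\big(1-e^{-T_B/T}\big). \tag{2}
$$

Here $\tilde\mu=\mu-g_{2D}n$ and $k_BT_B=2\pi\hbar^2n/m$. For a wave $e^{i(\mathbf k\cdot\mathbf r-kct)}$ we set

$$
v_T=\sqrt{2k_BT/m},\qquad u=c/v_T=x-iy,\qquad w=u^2,\qquad \zeta=\eta+w,
$$

$$
\gamma=\tilde g/2\pi,\qquad a=\sqrt\eta,\qquad v_0=av_T=\sqrt{2|\tilde\mu|/m}.
$$

Linearizing Eq. (1) and averaging over the direction of $\mathbf p$ gives the dispersion relation $D(u)\equiv1+\gamma\chi(u)=0$. For $\operatorname{Im}u>0$,

$$
\chi(u)=-\int_0^\infty b'(\eta+\epsilon)\Big[1-(1-\epsilon/u^2)^{-1/2}\Big]d\epsilon . \tag{3}
$$

If one integrates first over the momentum transverse to $\mathbf k$, the same function reads

$$
S(w)=\frac1{\sqrt\pi}\int_0^\infty\frac{\sqrt\epsilon\,\ell(\eta+\epsilon)}{\epsilon-w}\,d\epsilon , \tag{4}
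$$

where

$$
\ell(\zeta)=-\frac1{\sqrt\pi}\int_0^\infty\frac{b'(\zeta+\epsilon)}{\sqrt\epsilon}\,d\epsilon=\frac{\sqrt\pi}{2}\sum_{j\in\mathbb Z}(\zeta+2\pi ij)^{-3/2}. \tag{5}
$$

The sum follows from $-b'(\xi)=\sum_j(\xi+2\pi ij)^{-2}$. Powers and logarithms are principal unless stated otherwise. For $\operatorname{Re}\zeta>0$ one also has $\ell=\sum_{j\ge1}\sqrt j\,e^{-j\zeta}$. Hence the weight in Eq. (4) is positive, with total mass $T_B/2T$, and $\operatorname{Im}S$ has the sign of $\operatorname{Im}w$.

Landau's continuation [13] to $\operatorname{Im}u<0$ is

$$
\chi(u)=S(w)+J(u),\qquad J(u)=2i\sqrt\pi\,u\,\ell(\zeta). \tag{6}
$$

There is no root with $\operatorname{Im}u\ge0$, because there $\chi$ is non-real for $x\ne0$ and positive for $x=0$. Since $\chi(-\bar u)=\overline{\chi(u)}$, it is enough to consider $x\ge0$, $y>0$.

***Collective mode of the collisionless gas.*** Let $\Omega$ be the region $x>0$, $0<xy<\pi/2$, that is, $c_R>0$ and $0<mc_Rc_I<\pi k_BT$. In the variable $w$ it is the strip $-\pi<\operatorname{Im}w<0$, where $\chi$ is analytic. Its boundary behaviour is as follows.

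1. On the upper edge with $w>0$, $\operatorname{Im}\chi=\sqrt\pi\,x\,\ell(\zeta)>0$.

2. On the upper edge with $-\eta<w\le0$, $\chi=S+2\sqrt\pi\,y\,\ell>0$.

3. Near $\zeta=0$, $\chi=\pi a\,\zeta^{-3/2}[1+o(1)]$.

4. On the upper edge with $w<-\eta$, the terms $j\neq0$ of Eq. (5) add up to a real number. The term $j=0$ gives $\operatorname{Im}\chi=-\pi y(y^2-\eta)^{-3/2}<0$.

5. On the lower edge, $-b'(\xi-i\pi)=-1/[4\cosh^2(\xi/2)]$ for real $\xi$, so $\ell$ is real and negative. Therefore $\operatorname{Im}\chi=\operatorname{Im}S+2\sqrt\pi\,x\,\ell<0$.

6. For $\operatorname{Re}w\to+\infty$, rotating the path in Eq. (4) to $\arg\epsilon=-\pi/4$ gives $\chi=-T_B/(2Tw)+O(w^{-2})$.

7. For $\operatorname{Re}w\to-\infty$, apply the midpoint rule separately to the terms $j\ge1$ and $j\le0$ of Eq. (5), each on its own branch. This gives $\ell=-[\pi(-\zeta-i\pi)]^{-1/2}+O(|\zeta|^{-5/2})$, so that
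$$\chi=-2+\frac{\eta+i\pi-T_B/2T}{w}+O(w^{-2}).$$
In particular $\operatorname{Im}\chi=\pi/\operatorname{Re}w+O(w^{-2})<0$.

Let $\Gamma$ be the counterclockwise boundary of a long piece of the strip, indented by a small semicircle at $\zeta=0$. Away from the semicircle, the list shows that $D$ never lies in $(-\infty,0]$, so $\ln D$ is continuous. On the semicircle the continuous phase of $D$ grows from $0$ to $3\pi/2+o(1)$, while its principal value ends at $-\pi/2+o(1)$. The winding number of $D$ is therefore one.

**Thus, for every $T>0$ and $\tilde g>0$, the dispersion relation has exactly one root in $\Omega$, and this root is simple.** We call it the sound root. Apart from its mirror image $-\bar c$, every other root has $m|c_R|c_I>\pi k_BT$.

***Exact sound velocity.*** The value of $\zeta$ at the root is $(2\pi i)^{-1}\oint_\Gamma\zeta\,dD/D$. We integrate by parts and shrink the semicircle, whose contribution vanishes together with the boundary terms. This leaves $-(2\pi i)^{-1}\int_\Gamma\ln D\,dw$. The right end of the strip contributes nothing, while on the left end $D\to1-2\gamma-i0$. Hence, for $\tilde g\ne\pi$,

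$$
\boxed{\;\frac{mc^2}{2}=\tilde\mu+\frac{k_BT}{2}\ln\Big(1-\frac{\tilde g}{\pi}-i0\Big)+\frac{k_BT}{2\pi i}\int_{-\infty}^{\infty}\Big[\ln D\big(\sqrt{\xi-i0}\big)-\ln D\big(\sqrt{\xi-i\pi}\big)\Big]d\xi\;} \tag{7}
$$

The right-hand side contains no unknown. By items 6 and 7 the integrand is $O(\xi^{-2})$ at infinity, and its singularity at $\xi=-\eta$ is logarithmic.

There is also an iterative solution. Along $\Gamma$ the phase of $\chi$ lies in $(0,\pi)$ on item 1, vanishes on item 2, and grows to $3\pi/2$ on the semicircle. It stays in $(\pi,2\pi)$ on items 4, 7 and 5, and is close to $\pi$ on item 6. It therefore returns to its initial value, so $\chi$ has no zero in $\Omega$ and $\arg\chi$ is harmonic there.

The complex occupation number $N=b(\zeta)$ maps $\Omega$ conformally onto the upper half-plane. Its phase is $0$ on items 1 and 2 and $\pi$ on items 4 and 5. It tends to $\pi$ at the left end, and to $-\arg\zeta$ near $\zeta=0$. All boundary limits of $\arg\chi-\arg N$ thus lie in $[0,\pi]$, and the maximum principle gives

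$$0<\arg\chi-\arg N<\pi\quad\text{in }\Omega.$$

Consequently $N\mapsto-N/(\gamma\chi)$ maps the upper half-plane into itself, and the sound root is a fixed point. The map is not an automorphism, since its boundary values on item 1 are not real. By the Schwarz lemma its iterates converge geometrically to the fixed point. Explicitly, the sequence

$$
\boxed{\;u_{j+1}=\Big\{\ln\Big[1-\gamma\,\chi(u_j)\big(e^{\eta+u_j^2}-1\big)\Big]-\eta\Big\}^{1/2}\;} \tag{8}
$$

converges to $c/v_T$ from any starting point in $\Omega$, for all $T>0$ and $\tilde g>0$.

***Sound velocity in the Rayleigh-Jeans limit.*** We now solve the model of Ref. [2], $b(\xi)\to1/\xi$, at arbitrary damping. Put $s=-iu=a\cosh\varphi$ and $\sigma=1+s/a$. Equation (3) is then elementary and gives $\chi_{RJ}=h(\sigma)/\eta$, with

$$
h(\sigma)=\frac{\varphi\coth\varphi-1}{\sinh^2\varphi}=\int_0^\infty\frac{d\theta}{(\sigma+\cosh\theta-1)^2}. \tag{9}
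$$

The dispersion function $D_{RJ}=1+\kappa h$ contains the single parameter $\kappa=\gamma/\eta$.

The function $h$ is analytic off the cut $\sigma\le0$. It behaves as $\pi(2\sigma)^{-3/2}$ at the origin and as $\sigma^{-2}\ln\sigma$ at infinity. On the lips $\sigma=1-\cosh\theta\pm i0$,

$$
h=\frac{\theta\coth\theta-1\pm i\pi\coth\theta}{\sinh^2\theta}, \tag{10}
$$

so $D_{RJ}$ has phase $\pm\delta$, where

$$
\delta(\theta)=\arctan\frac{\pi\kappa\cosh\theta}{\sinh^3\theta+\kappa(\theta\cosh\theta-\sinh\theta)}\in\Big(0,\frac\pi2\Big). \tag{11}
$$

On a keyhole contour the phase of $D_{RJ}$ gains $\pi/2$ on each lip and $3\pi$ around the origin. There are therefore exactly two zeros. Since $h>0$ for $\sigma>0$, they form a conjugate pair $\sigma_0,\bar\sigma_0$, and we take $\operatorname{Im}\sigma_0<0$, which means $x>0$.

The function $G=\sigma^2D_{RJ}/[(\sigma-\sigma_0)(\sigma-\bar\sigma_0)]$ has no zeros in the cut plane, tends to $1$ at infinity, and has phase $\pm\delta$ on the lips. Cauchy's formula gives

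$$
\ln G(\sigma)=-\frac1\pi\int_0^\infty\frac{\delta(\theta)\sinh\theta}{\sigma+\cosh\theta-1}\,d\theta .
$$

Matching the $1/\sigma$ terms at infinity, and evaluating at $\sigma=1$, where $h=1$, we obtain

$$
\frac{c_{I,RJ}}{v_0}=1+\frac1{2\pi}\int_0^\infty\delta\,\sinh\theta\,d\theta,\qquad
\frac{|c_{RJ}|^2}{v_0^2}=(1+\kappa)\exp\Big[\frac1\pi\int_0^\infty\delta\,\tanh\theta\,d\theta\Big]. \tag{12}
$$

These two real integrals replace the coupled equations of Ref. [2], which come from expanding $D_{RJ}$ to first order in $c_I$.

***Scaling law for the Bose gas.*** From here on we assume

$$
\tilde g\le\tfrac14,\qquad T\le T_B, \tag{13}
$$

so that $1/\gamma\ge8\pi$ and $\eta<0.46$. This range contains all the measurements of Ref. [1].

Let $R=\chi-\chi_{RJ}$ and $\rho(\xi)=b(\xi)-1/\xi$. For real $u>0$ we split the integral (3) at $\epsilon=w$, and find

$$
R(u)=\rho(\eta)+w\int_0^1\frac{\rho'(\eta+w\lambda)}{\sqrt{1-\lambda}}\,d\lambda-iu\int_0^\infty\frac{\rho'(\zeta+\epsilon)}{\sqrt\epsilon}\,d\epsilon . \tag{14}
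$$

This formula continues analytically to $|\operatorname{Im}w|<2\pi$.

For $|\operatorname{Im}\xi|\le\pi$, the series $\rho'=-\sum_{j\ne0}(\xi+2\pi ij)^{-2}$ gives $|\rho'|\le1/4-1/\pi^2$. The inequality $|\sinh(\xi/2)|\ge|\xi|/\pi$ gives $|\rho'|\le(1+\pi^2/4)/|\xi|^2$. With $\psi(\lambda)=\min(1,\lambda^{-2})$, it follows that

$$
|\rho'(\xi)|\le0.15\,\psi(|\xi|/4.81),\qquad |\rho'(\eta+\xi)|\le0.15\,\psi(3|\xi|/16).
$$

Set $V=3|w|/16$ and $I=V\int_0^1\psi(V\lambda)(1-\lambda)^{-1/2}d\lambda$. For $V\le1$ one has $I=2V$. For $V>1$, with $q=\sqrt{1-1/V}$,

$$
I=\frac2{1+q}+q+(1-q^2)\operatorname{artanh}q\le\frac2{1+q}+2q\le3 .
$$

The second term of Eq. (14) is thus at most $0.8I\le2.4$ in modulus. In the third term we use $|w+\epsilon|\ge\big||w|-\epsilon\big|$. The range $\epsilon<|w|$ gives at most $0.8I$ and the range $\epsilon>|w|$ at most $1.6$, so this term is at most $4$. Since $|\rho(\eta)|\le1/2$,

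$$
|R(u)|<7\qquad\text{for }|\operatorname{Im}w|\le\pi . \tag{15}
$$

To turn this into a bound on the root, we need a property of $h$. The keyhole count for $h$ has an additional $-4\pi$ from the large circle, so $h$ has no zeros. Hence $P=\operatorname{Re}(-\sigma h'/h)$ is bounded and harmonic in the cut plane. Its limits at the origin and at infinity are $3/2$ and $2$.

On the lips $P=-d\ln|h|/d\ln|\sigma|$. By Eq. (10),

$$|h|^2=\frac{\cosh^2\theta}{\sinh^6\theta}\big[(\theta-\tanh\theta)^2+\pi^2\big].$$

The logarithmic derivative of the bracket is at most $(\tanh\theta)/3$. With $z=\cosh\theta$, this gives

$$
P\ge\frac{3z}{z+1}-\frac{7(z-1)}{6z}=\frac43+\frac{3z^2-8z+7}{6z(z+1)}>\frac43 .
$$

Thus $P\ge4/3$ everywhere. Integrating along a straight segment in $\ln\sigma$ yields

$$
|\ln h(\sigma)-\ln h(\sigma_0)|\ge\tfrac43\,|\ln\sigma-\ln\sigma_0|, \tag{16}
$$

where $\ln h$ is the continuous branch that is real for $\sigma>0$.

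By the maximum principle, this branch has $0<\arg h<2\pi$ for $\operatorname{Im}\sigma<0$. At the exact sound root $\kappa h=-(1+\gamma R)$, while $\kappa h(\sigma_0)=-1$. The left side of Eq. (16) therefore equals $|\ln(1+\gamma R)|$. Since $\sigma=-i(c+iv_0)/v_0$, we conclude that

$$
\boxed{\;\Big|\ln\frac{c+iv_0}{c_{RJ}+iv_0}\Big|\le-\frac34\ln(1-7\gamma)\le\tilde g\;} \tag{17}
$$

uniformly for $0<T\le T_B$.

To this accuracy, $c/v_0$ depends on temperature and coupling only through $\kappa$. For $T\ll T_B$ one has $\kappa\simeq\gamma e^{T_B/T}$, the same combination of density and coupling that governs the equilibrium universal relations [14].

For large $\kappa$ the scaling function becomes elementary. Write $c_{RJ}^2=\gamma k_BT\Lambda/m$. By Eq. (12), $|s/a|^2>\kappa$, so we may expand Eq. (9) for large $s/a$:

$$
\Lambda-\ln\Lambda=\ln2\kappa-2-i\pi+O(1/\kappa). \tag{18}
$$

This agrees with the pole equation (S5) of Ref. [3]. Dropping the last term and writing $\Lambda=|\Lambda|e^{-i\vartheta}$, we solve it parametrically:

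$$
|\Lambda|=\frac{\pi+\vartheta}{\sin\vartheta},\qquad \ln2\kappa-2=(\pi+\vartheta)\cot\vartheta-\ln|\Lambda|,\qquad Q\equiv\frac{c_R}{c_I}=\cot\frac\vartheta2 . \tag{19}
$$

The transition occurs at $T_B/T_c=\ln(380/\tilde g)$ [15], where $\kappa\to380/2\pi$ as $\tilde g\to0$. By Eq. (17), the quality factor at $T_c$ therefore tends to a pure number, given exactly by Eq. (12). Equation (19) with $\ln2\kappa-2\simeq2.80$ gives $\vartheta\simeq0.70$, hence

$$
Q(T_c)\simeq2.7,\qquad c_R(T_c)\simeq0.9\sqrt{\tilde g\,k_BT_c/m}. \tag{20}
$$

The expansion parameter $c_I/c_R$ of Ref. [2] thus stays above $1/3$ at the transition as $\tilde g\to0$.

***Landau damping.*** We first bound $c_I$ from above. By Eq. (4), $\operatorname{Im}(wS)$ has the sign of $\operatorname{Im}w$, and $\operatorname{Re}S>0$ when $\operatorname{Re}w\le0$. Any root in the lower half-plane therefore satisfies

$$
\gamma|J|=|1+\gamma S|\ge\begin{cases}|\operatorname{Im}w|/|w| & \text{always},\\ 1&\text{if } x\le y.\end{cases} \tag{21}
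$$

Suppose the sound root had $y\ge1$. Then $x<\pi/2$, and the right side of Eq. (21) exceeds $0.9$. But $J$ equals $i\pi u\zeta^{-3/2}$ plus twice the last term of Eq. (14). Hence $|J|\le\pi(0.54)^{-3/2}+8<16$ and $\gamma|J|<0.64$, a contradiction.

Suppose another root had $y\le1$. It has $xy>\pi/2$, so $x>\pi/2$, and the exponential series for $\ell$ gives $|\ell|\le1.7\,e^{1-x^2}$. Equation (21) would require

$$\pi\le3.4\sqrt\pi\,\gamma\,(1+x^2)^{3/2}e^{1-x^2}<9.1\,\gamma,$$

which is false. The sound root and its mirror image are therefore the only roots with $c_I\le v_T$.

Next we show that no root lies on the line $y=a$, $x>0$. There $\chi_{RJ}=\int_0^\infty(\lambda-ix)^{-2}d\theta$, with $\lambda=a(\cosh\theta-1)$ and $d\theta=d\lambda/\sqrt{\lambda^2+2a\lambda}$.

*Case $x^2\le1/3$.* The probability density $2\lambda x^2/(\lambda^2+x^2)^2$ has mean $\pi x/2$. Using $d\theta\ge d\lambda/(\lambda+a)$ and Jensen's inequality,

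$$
\operatorname{Im}\chi_{RJ}\ge\frac1{x(a+\pi x/2)}>1.09 .
$$

On this line $\operatorname{Re}\zeta=x^2$, so $|\zeta+\epsilon|\ge\epsilon$. Since $|u|^2<0.8$, Eq. (14) gives $|\operatorname{Im}R|\le0.3|u|^2+0.88|u|<1.03$. Hence $\operatorname{Im}\chi>0$.

*Case $x^2>1/3$.* Splitting the integral at $\lambda=x$ gives

$$\int_0^\infty\frac{d\theta}{\lambda^2+x^2}\le \frac{M}{x^2},\qquad M=\ln\big[2\sqrt2\,(1+x/a)\big].$$

A root needs $|\chi_{RJ}|\ge8\pi-7>18$. Then $M>18x^2>6$, which implies $a/x\le3e^{-M}$.

On the segment from $x$ to $x-ia$, Eq. (9) gives $|\chi_{RJ}'|\le2M/x^3$. Discs of radius $1/(2x)$ centred on this segment lie in $|\operatorname{Im}w|<\pi$, so Eq. (15) and Cauchy's estimate give $|R'|\le14x$. Since $Me^{-M}$ is decreasing,

$$
|\chi(x-ia)-\chi(x)|\le(108+42x^2)\,e^{-18x^2}<e^{-x^2}.
$$

But $\operatorname{Im}\chi(x)\ge\sqrt\pi\,x\,e^{-\eta-x^2}>e^{-x^2}$, because here $\eta=a^2<10^{-4}$. Thus $\operatorname{Im}\chi(x-ia)>0$, which contradicts the assumption of a root.

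Being unique and simple, the sound root depends continuously on $\gamma$ at fixed $\eta$. As $\gamma\to0$ it must approach $\zeta=0$, the only point where $\chi$ is unbounded. By item 3 it does so with $\arg\zeta\to-2\pi/3$, so $\operatorname{Re}\zeta<0$ and $y>a$. Since it cannot cross the line $y=a$, throughout the range (13)

$$
\boxed{\;\sqrt{2|\tilde\mu|/m}<c_I<\sqrt{2k_BT/m}\;} \tag{22}
$$

The same estimates show where the RJ limit fails. As $T\to0$ at fixed $n$ and $\tilde g$, Eq. (18) gives $c_{I,RJ}/c_{R,RJ}\simeq\pi T/(2T_B)$. (The explicit formula for $c_I$ in the arXiv text of Ref. [2] lacks this factor $\pi$.) For the exact root, Eqs. (17) and (22) show that $x^2$ grows like $1/T$. Equation (21) then makes $c_I/c_R$ exponentially small in $1/T$. Thus Eq. (17) controls the complex velocity at all $T\le T_B$, but the small damping at $k_BT\ll g_{2D}n$ requires Eq. (7) or (8).

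***Long-time dynamics.*** Let the gas be in equilibrium in a weak potential proportional to $\cos(\mathbf k\cdot\mathbf r)$, which is removed at $t=0$, as in Ref. [3]. We call $F(\tau)$ the amplitude of the density modulation, with $F(0)=1$ and $\tau=kv_Tt$.

The initial perturbation of $f$ is proportional to $b'$. By Eq. (3), free streaming alone would give the Laplace transform $[1-\chi/\chi(0)]/s$, where $u=is$ and $\chi(0)=e^{T_B/T}-1$. The mean field divides this by $D$:

$$
\hat F(s)=\frac1s+\frac Cs\Big(\frac1D-1\Big),\qquad C=1+\frac1{\gamma\,(e^{T_B/T}-1)} . \tag{23}
$$

This function is regular at $s=0$. We move the inversion path to $\operatorname{Re}s=-1$, which is allowed because $\hat F-1/s=O(s^{-3})$ in the intervening strip.

The cuts $j\ne0$ of Eq. (5) have $y\ge\sqrt\pi$ and are not reached. We therefore pick up only the two sound poles and the cut $a<y<1$, whose discontinuity is given by item 4. With $u_*=c/v_T$,

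$$
F(\tau)=2\operatorname{Re}\frac{C\,e^{-iu_*\tau}}{u_*D'(u_*)}-C\gamma\int_a^1\frac{e^{-y\tau}\,dy}{(y^2-\eta)^{3/2}\,|D(-iy)|^2}+O(e^{-\tau}). \tag{24}
$$

Near $y=a$, item 3 gives $|D|^2\simeq\pi^2\gamma^2\eta\,(y^2-\eta)^{-3}$, so the integrand vanishes like $(y-a)^{3/2}$. By Eq. (22), the pole term decays exponentially faster than $e^{-a\tau}$. Watson's lemma then yields

$$
\boxed{\;F\sim-\frac{3\,C}{\sqrt2\,\pi^{3/2}\,\kappa}\;\frac{e^{-kv_0t}}{(kv_0t)^{5/2}}\qquad(t\to\infty)\;} \tag{25}
$$

The oscillations eventually stop, and the surviving modulation has the sign opposite to the initial one. Its decay rate $kv_0$ does not depend on the coupling. Competition between zero-sound poles and branch cuts is known in 2D Fermi liquids [16]. Here the cut comes from the pole of the Bose function, and it dominates in the whole range (13).

***Conclusions.*** The collisionless sound velocity of the 2D Bose gas is the unique root with $c_R>0$ and $0<mc_Rc_I<\pi k_BT$. Equations (7) and (8) determine it without the weak-damping and Rayleigh-Jeans approximations. In the range (13) it is the least damped root and follows the scaling law (12) within the bound (17), while the final decay of a density wave is given by Eq. (25). The limits in Eq. (13) are sufficient conditions, and we have not optimized them.

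All these results concern the linearized equation (1), which omits collisions, quantum recoil and the superfluid velocity. Below $T_c$, Ref. [4] finds that including the superfluid velocity improves the description of the measured damping. The tail (25) is relevant to a real gas only if $\hbar k\ll mv_0$ and collisions are rare on the time scale $1/(kv_0)$. Since the Landau-Vlasov prediction is now known exactly, deviations from it can be used to measure these effects.

**References**

[1] J. L. Ville, R. Saint-Jalm, É. Le Cerf, M. Aidelsburger, S. Nascimbène, J. Dalibard, and J. Beugnon, Phys. Rev. Lett. **121**, 145301 (2018).

[2] A. Cappellaro, F. Toigo, and L. Salasnich, Phys. Rev. A **98**, 043605 (2018); arXiv:1807.02541.

[3] M. Ota, F. Larcher, F. Dalfovo, L. Pitaevskii, N. P. Proukakis, and S. Stringari, Phys. Rev. Lett. **121**, 145302 (2018); arXiv:1804.04032.

[4] L. Salasnich and F. Sattin, *Collisionless sound of bosonic superfluids in lower dimensions*, arXiv:2010.15724.

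[5] Z. Wu, S. Zhang, and H. Zhai, Phys. Rev. A **102**, 043311 (2020).

[6] V. P. Singh and L. Mathey, *Sound propagation in a two-dimensional Bose gas across the superfluid transition*, arXiv:2002.01942.

[7] M. Fliesser, J. Reidl, P. Szépfalusy, and R. Graham, *Conserving and gapless model of the weakly interacting Bose gas*, arXiv:cond-mat/0006475.

[8] R. Stucchi and P. Lauber, *Landau damping for non-Maxwellian distribution functions*, arXiv:2411.06769.

[9] O. Penrose, Phys. Fluids **3**, 258 (1960).

[10] L. M. Delves and J. N. Lyness, Math. Comp. **21**, 543 (1967).

[11] E. E. Burniston and C. E. Siewert, Proc. Camb. Phil. Soc. **73**, 111 (1973).

[12] S. T. Belinschi and H. Bercovici, J. Anal. Math. **101**, 357 (2007).

[13] L. D. Landau, J. Phys. USSR **10**, 25 (1946).

[14] N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).

[15] N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).

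[16] A. Klein, D. L. Maslov, and A. V. Chubukov, npj Quantum Mater. **5**, 55 (2020).
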